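# Longitudinal Pulsed Dynamic Nuclear Polarization at Any Bandwidth and Near-Optimal Speed

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical design has extended the bandwidth of longitudinal pulsed dynamic nuclear polarization (DNP) to 100 MHz with the LOOP sequences, and more recently to 200 MHz. How far it can be extended at fixed microwave amplitude, and at what cost in time, has remained open. We address both questions analytically in the two-spin model used to design LOOP. First, adiabatic sweeps applied in a fixed order cover any bandwidth $W$ in a time proportional to $W$, which is the optimal order. For the couplings, 32 MHz peak amplitude, and inhomogeneity range of LOOP, sufficiently slow sweeps give a band-averaged efficiency above 94%. Second, for weakly coupled nuclei, we construct a periodic sequence of effective $z$ rotations with scaling factor asymptotic to $x\ln(1/x)$. Here $x=\omega_1^2/(W\omega)$, with $\omega_1$ the microwave amplitude and $\omega$ the nuclear Larmor frequency. Third, a sum rule shows that no waveform can exceed this asymptotic rate by more than a factor of $\sqrt2$.

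---

Dynamic nuclear polarization (DNP) increases the sensitivity of nuclear magnetic resonance by transferring polarization from unpaired electrons to nuclei.[1] Pulsed microwave (MW) irradiation makes the transfer coherent, but it reaches only those electron spins whose offsets lie within the bandwidth of the sequence.

Early approaches include NOVEL[2] and the integrated solid effect,[3] later joined by the adiabatic and stretched solid effects[4,5] and by swept frequency combs.[6] A sweep across a broad line meets the zero-quantum (ZQ) and double-quantum (DQ) transitions of every spin packet, and their effects cancel when the whole sweep is adiabatic. Periodic sequences such as TOP DNP,[7] PulsePol,[8] BEAM,[9] PLATO,[10] and cRW-OPT[11] instead maintain a single resonance condition over a range of offsets.

Carvalho *et al.* used optimal control to design periodic elements that act as $z$ rotations and need no initial excitation pulse.[12] Their LOOP sequences cover about 100 MHz with a 32 MHz peak amplitude. Niccoli *et al.* have since reported about 100 MHz at 25 MHz amplitude,[13] and Untidt *et al.* have reached 200 MHz with amplitudes up to 40 MHz.[14] Each of these sequences was optimized for one target bandwidth.

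General theory does not say what further gains will cost. Ensemble controllability allows arbitrary offset compensation in principle, without determining the time required.[15] Time-optimal electron–nuclear transfer has been studied without a bandwidth requirement,[16] and the broadband sensing limits of Polloreno *et al.* concern the frequency of the signal rather than the offset of the spin.[17]

We use the Hamiltonian and fidelity function of Ref. 12,

$$
H=\Delta S_z+\omega I_z+AS_zI_z+BS_zI_x+\frac s2\left[u^*(t)S^++u(t)S^-\right],\tag{1}
$$

$$
p=\mathrm{Tr}\left[I_z\,U(T)S_zU^\dagger(T)\right].\tag{2}
$$

Here $\Delta$ is the electron offset, $\omega>0$ is the nuclear Larmor frequency, and $A$ and $B$ are the secular and pseudo-secular couplings. The waveform obeys $|u|\le\omega_1$, and the factor $s$ describes MW inhomogeneity. An overbar denotes the average over $|\Delta|\le W/2$. LOOP was designed for $(\omega_1,\omega,A,B)/2\pi=(32,\,14.8,\,-0.40,\,1.00)$ MHz and $0.65\le s\le1.05$.

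In this work, we give two explicit $S_z\to I_z$ sequences for arbitrary $W$, each with a lower bound on the contact time of any competing sequence. The waveforms are specified in Materials and Methods, and the proofs are in the Supporting Information (SI).

The first sequence, termed TASE (Tiled Adiabatic Solid Effect), removes the ZQ/DQ cancellation by reordering the sweep. Divide the frequency axis into tiles $[j\omega,(j+1)\omega]$ and label each tile by $j$ modulo 8. Sweep the tiles one at a time, with duration $\tau$ per sweep, taking the labels in the order

$$
0,\ 1,\ 6,\ 5,\ 7,\ 6,\ 7,\ 3,\ 4,\ 3.\tag{3}
$$

This requires about $1.25\,W/\omega$ sweeps. With $\omega_\pm=[(\omega\pm A/2)^2+B^2/4]^{1/2}$, define

$$
d=\max\left\{\frac{|\omega_+-\omega_-|}{2},\ \left|\frac{\omega_++\omega_-}{2}-\omega\right|\right\},\qquad
p_0=\frac12\sum_\pm\frac{\omega\pm A/2}{\omega_\pm}.
$$

**Result 1 (fixed coupling).** *Let $B\ne0$. At every offset in the band that is farther than $d$ from all multiples of $\omega$, TASE gives*

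$$
|p-p_0|\le C/\tau.\tag{4}
$$

*The constant $C$ is independent of $W$. It is uniform for $0.65\le s\le1.05$ and for offsets that keep a fixed distance from the excluded intervals. Conversely, any waveform with $\bar p\ge\eta>0$ at $s=1$ requires $T\ge\eta^2W/(2\pi\omega_1^2)$.*

When $W$ is a multiple of $\omega$, the band average in the slow-sweep limit is therefore at least $p_0-4d/\omega$. The LOOP parameters give $d/2\pi<0.20$ MHz and $p_0>0.9994$. Hence **a single sweep duration gives $\bar p>0.94$ for every such bandwidth and throughout the inhomogeneity range, at a nominal peak amplitude of 32 MHz.** For the powder of 4.5 Å spin pairs simulated in Ref. 12, the corresponding value is above 0.90.

TASE is slow, because its sweeps must be adiabatic for forbidden transitions. This is most costly for weakly coupled nuclei, since the Landau–Zener time of a forbidden crossing grows as $B^{-2}$. Our second sequence, termed c-LOOP (chirped LOOP), transfers in a time proportional to $|B|^{-1}$.

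Its core is a constant-amplitude train of fast chirps. Each chirp crosses the whole band in half a nuclear Larmor period, and the phases alternate between 0° and 90°. Every spin packet then experiences a train of short pulses, as in DANTE[18] or TOP DNP, while a slow drift of the carrier equalizes the coupling across offsets. Refocusing pulses turn the complete element into a 90° rotation about $z$. This angle is set by a pulse phase, so the resonance condition is independent of both $\Delta$ and $s$.

Several ingredients are borrowed. Combining orthogonal single-axis couplings into a flip-flop term comes from PulsePol,[8] the phase cycle from symmetry-based recoupling,[19] and the three-sweep refocusing pulse from Hwang *et al.*[20] Adiabatic following of Floquet states has been used for polarization transfer by Whaites *et al.* and Pal *et al.*[21] Here it is applied to the electron spin alone.

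**Result 2 (weak coupling).** *Let $x=\omega_1^2/(W\omega)\le1/2$, let $W/\omega$ be sufficiently large, and let $|A|,|B|\le\lambda$. Fix the design parameter $\zeta>0$. At every offset in the band other than the multiples of $\omega$, and for $0.65\le s\le1.05$, c-LOOP gives*

$$
p=\sin^2(\kappa BT/4)+O\big((\lambda/\omega)^{1/4}\big)\tag{5}
$$

*after every fourth element, as $\lambda\to0$ with $\lambda T$ bounded. The scaling factor is*

$$
\kappa=2\sqrt{e^{-\zeta s^2}\big(1-e^{-\zeta s^2}\big)}\;\frac{4}{\pi^2}(1-P)K(P)\left[1+O\big((\omega/W)^{1/4}\big)\right],\qquad P=e^{-\pi^2s^2x/2},\tag{6}
$$

*where $K(P)$ is the complete elliptic integral of the first kind with modulus $P$. The error in Eq. 6 is uniform in $\Delta$, $s$, and $x$. The constant in Eq. 5 depends on $W$, $\omega_1$, and the distance from the excluded offsets.*

In this normalization NOVEL has $\kappa=1$. For $s=1$ and $\zeta=\ln2$, the first factor in Eq. 6 equals one, and

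$$
\kappa\simeq x\ln\frac{16}{\pi^2x}\qquad(x\to0).\tag{7}
$$

The product $\kappa W$ thus grows without limit at fixed MW amplitude. Applying any fixed sequence to successive sub-bands would only keep this product constant.

The parameter $\zeta$ can instead be used to compensate the transfer rate for MW inhomogeneity, since the first factor in Eq. 6 can decrease with $s$ while the remainder increases. With $\zeta=3.2$, one contact time gives $p>0.98$ for a given $B$ throughout $0.65\le s\le1.05$, in the limit of weak coupling and large bandwidth. The scaling factor is then about $0.40\,x\ln(1/x)$.

The logarithm in Eq. 7 cannot be improved. The following bound assumes neither periodicity nor an effective Hamiltonian.

**Result 3 (speed limit).** *Let $F(x)=\sqrt2\,x\ln(2.2/x)$. For $s=1$, any $A$ and $B$, and any waveform with root-mean-square amplitude at most $\omega_1$,*

$$
\overline{\arcsin\sqrt{|p|}}\le\frac{|B|T}{4}F(x_L)+\frac{(A^2+B^2)TL}{8},\qquad
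x_L=\left(\sqrt x+\sqrt{\frac{8}{\pi\omega L}}\right)^2.\tag{8}
$$

*Here $L$ is any time such that $T/L$ is an integer and $x_L\le1/2$.*

At weak coupling we may take $L$ of order $(\lambda\omega)^{-1/2}$. Equation 8 then limits the band-averaged scaling factor of every sequence to $F(x)$. At 32 MHz amplitude and 14.8 MHz Larmor frequency, this limit falls below the NOVEL rate for bandwidths beyond about 160 MHz. Table 1 compares it with c-LOOP.

**Table 1.** Leading term of Eq. 6 and the weak-coupling limit $F(x)$, for $\omega_1/2\pi=32$ MHz, $\omega/2\pi=14.8$ MHz, $s=1$, and $\zeta=\ln2$. The finite-bandwidth correction in Eq. 6 is not included.

| $W/2\pi$ (MHz) | $x$ | c-LOOP, leading term | Upper limit |
|---|---|---|---|
| 400 | 0.173 | 0.38 | 0.62 |
| 1000 | 0.069 | 0.22 | 0.34 |
| 2000 | 0.035 | 0.13 | 0.20 |

Results 2 and 3 together determine the shortest contact time $T_\eta$ in which any waveform reaches $\bar p\ge\eta$ at $s=1$, for $0.85\le\eta<1$. Let the couplings tend to zero at fixed $A/B$, and then let $W\to\infty$ at fixed $\omega_1$ and $\omega$. Then

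$$
\frac1{\sqrt2}-o(1)\ \le\ \frac{|B|\,T_\eta}{4\arcsin\sqrt\eta}\;\frac{\omega_1^2}{W\omega}\,\ln\frac{W\omega}{\omega_1^2}\ \le\ 1+o(1).\tag{9}
$$

In summary, a fixed MW amplitude does not limit the bandwidth of longitudinal pulsed DNP in the two-spin model. The optimal contact time grows as $W$ at fixed coupling. When the weak-coupling limit is taken first, it grows as $W/\ln W$, and c-LOOP is within a factor of $\sqrt2$ of the optimum. Closing that gap remains open.

These results have not been tested by simulation or experiment, and the model omits relaxation and the resonator response. We have not evaluated the error constants in Eqs. 4–6, and we do not claim that either sequence is faster than those of Refs. 12–14 within their design bands. For wider bands, Eq. 8 provides a benchmark for numerical optimization and the chirp train provides a starting waveform.

## Materials and Methods

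From here on we use units with $\omega=1$. Waveforms are bounded and piecewise continuous, and $R_z(\vartheta)=e^{-i\vartheta S_z}$.

TASE uses every tile that meets the band and one more tile on each side. The sweep of tile $j$ has amplitude $\omega_1\sin(\pi t/\tau)$ and instantaneous frequency $j+t/\tau$ for $0\le t\le\tau$. For each entry of Eq. 3, all tiles with that label are swept once, in any order.

For c-LOOP, put $W'=W+W^{3/4}$, $k=W'/\pi$, and $n=\lceil\lambda^{-1/4}\rceil$. The chirp train has period $2\pi$ and is defined by

$$
u_0(t)=\omega_1e^{ikt^2/2},\qquad u_0(t+\pi)=i\,u_0(t),\qquad -\pi/2\le t<\pi/2.\tag{10}
$$

The repeated element is, in time order,

$$
\mathsf X,\quad \mathsf C,\quad \mathsf C,\quad \mathsf Y_0,\quad \mathsf X',\quad \mathsf Y_{\pi/4}.\tag{11}
$$

- $\mathsf X$ is a linear chirp from $-W'/2$ to $W'/2$, with amplitude $\omega_1$ and rate $\pi\omega_1^2/(2\zeta)$. The waveform of $\mathsf X'$ is its time-reversed complex conjugate.
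- $\mathsf C$ consists of three stages of the train, followed by a delay $\pi$. The amplitude first rises from zero to $\omega_1$ over $n^2$ periods. The carrier then moves from 0 to 1 over $n^3$ periods, with continuous carrier phase. Finally, the amplitude falls to zero over $n^2$ periods. Each change is made in equal steps, one per period.
- $\mathsf Y_\phi$ consists of three sweeps of durations $\ell$, $2\ell$, and $\ell$. A sweep of duration $\ell'$ has amplitude $\omega_1\sin(\pi t/\ell')$ and phase $\phi+(W\ell'/\pi)\sin(\pi t/\ell')$.

We choose $\ell\in[n^2,n^2+1]$ so that the element duration satisfies $\tau_m\equiv\pi/2\pmod{2\pi}$.

Two standard results are used. The Landau–Zener formula states that an infinite sweep with unit rate and off-diagonal element $g$ has survival probability $e^{-2\pi g^2}$.[22] The adiabatic theorem states that a smooth path of nondegenerate Hamiltonians, traversed in time $\tau$, transports eigenvectors with error $O(1/\tau)$, uniformly over compact families of paths.[23]

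## References

1. Abragam, A.; Goldman, M. *Rep. Prog. Phys.* **1978**, *41*, 395.
2. Henstra, A.; Dirksen, P.; Schmidt, J.; Wenckebach, W. T. *J. Magn. Reson.* **1988**, *77*, 389.
3. Henstra, A.; Dirksen, P.; Wenckebach, W. T. *Phys. Lett. A* **1988**, *134*, 134.
4. Tan, K. O.; Weber, R. T.; Can, T. V.; Griffin, R. G. *J. Phys. Chem. Lett.* **2020**, *11*, 3416.
5. Quan, Y. et al. *J. Phys. Chem. Lett.* **2022**, *13*, 5751.
6. Ajoy, A. et al. arXiv:1807.07664.
7. Tan, K. O. et al. *Sci. Adv.* **2019**, *5*, eaav6909.
8. Schwartz, I. et al. *Sci. Adv.* **2018**, *4*, eaat8978.
9. Wili, N. et al. *Sci. Adv.* **2022**, *8*, eabq0536.
10. Nielsen, A. B. et al. *Phys. Chem. Chem. Phys.* **2024**, *26*, 28208.
11. Nielsen, A. B. et al. *J. Chem. Phys.* **2025**, *163* (14).
12. Carvalho, J. P.; Nielsen, A. B.; Goodwin, D. L.; Wili, N.; Nielsen, N. C. arXiv:2511.19244.
13. Niccoli, L.; Camenisch, G.-M.; Chávez, M.; Ernst, M. arXiv:2601.03004.
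14. Untidt, T. S.; Carvalho, J. P.; Nielsen, A. B.; Nielsen, N. C. arXiv:2612.07518.
15. Li, J.-S.; Khaneja, N. *Phys. Rev. A* **2006**, *73*, 030302.
16. Yuan, H.; Zeier, R.; Pomplun, N.; Glaser, S. J.; Khaneja, N. arXiv:1509.02072.
17. Polloreno, A. M. et al. arXiv:2203.05520.
18. Morris, G. A.; Freeman, R. *J. Magn. Reson.* **1978**, *29*, 433.
19. Levitt, M. H. In *Encyclopedia of Nuclear Magnetic Resonance*, Vol. 9; Wiley, 2002.
20. Hwang, T.-L.; van Zijl, P. C. M.; Garwood, M. *J. Magn. Reson.* **1997**, *124*, 250.
21. Whaites, O. T. et al. arXiv:2107.01931; Pal, S. et al. arXiv:2506.08571.
22. Zener, C. *Proc. R. Soc. London A* **1932**, *137*, 696.
23. Kato, T. *J. Phys. Soc. Jpn.* **1950**, *5*, 435.
24. Epstein, C. L. *J. Magn. Reson.* **2004**, *167*, 185.

## Supporting Information

### Offset sum rule

The following identity is related to the energy formulas of inverse-scattering pulse design.[24] We derive it in the form needed here.

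Set $s=1$. Let $\tilde U$ be the propagator in the interaction frame of the whole static Hamiltonian, either for the spin pair or for the electron alone. In blocks labeled by the electron state, its generator is off-diagonal, with lower block $q(t)e^{-i\Delta t}$. Here $q$ is $u/2$ times a unitary matrix that does not depend on $\Delta$. We claim that every diagonal element of $V=\tilde U(t_2)\tilde U^\dagger(t_1)$ obeys

$$
\int_{-\infty}^\infty(1-\mathrm{Re}\,V_{jj})\,d\Delta=\frac\pi4\mathcal E,\qquad \mathcal E=\int_{t_1}^{t_2}|u|^2dt.\tag{S1}
$$

Write the first block column of the propagator from $t_1$ to $t$ as $(a,\,e^{-i\Delta t}b)$. Then

$$
\dot a=-iq^\dagger b,\qquad \dot b=i\Delta b-iqa,\qquad a(t_1)=1,\quad b(t_1)=0.
$$

The solution is entire in $\Delta$. Since $\frac{d}{dt}(a^\dagger a+b^\dagger b)=-2\,\mathrm{Im}\Delta\;b^\dagger b$, we have $\|a\|\le1$ in the upper half-plane.

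At $\Delta=iy$,

$$
b(t)=-i\int_{t_1}^te^{-y(t-t')}q(t')a(t')\,dt'.
$$

As $y\to\infty$, this gives $b=O(1/y)$, so $a\to1$ uniformly and $yb\to-iq$ in $L^2$. Therefore $y[1-a(t_2)]\to\int q^\dagger q\,dt=\mathcal E/4$.

The function $h=1-\mathrm{Re}\,a_{jj}(t_2)$ is bounded, nonnegative, and harmonic in the upper half-plane. Poisson's formula gives

$$
y\,h(iy)=\frac1\pi\int\frac{y^2}{y^2+\Delta^2}\,h(\Delta)\,d\Delta,
$$

and Eq. S1 follows by monotone convergence. The other diagonal block is treated identically in the lower half-plane.

### Tiled sweeps (Result 1)

*No level crossings.* In the frame following the MW phase, the Hamiltonian has diagonal blocks $H_\pm\pm\delta/2$ and off-diagonal blocks $c\,\mathbb 1$. Here $\delta$ is the instantaneous offset, $c=s|u|/2$, and $H_\pm=(1\pm A/2)I_z\pm(B/2)I_x$.

For $c\ne0$, an eigenvector with energy $\varepsilon$ is determined by its upper component $v$, which satisfies

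$$
(\varepsilon+\delta/2-H_-)(\varepsilon-\delta/2-H_+)\,v=c^2v.
$$

If the level were degenerate, this would hold for all $v\in\mathbb C^2$, and the two factors would commute. That is impossible because $[H_+,H_-]=-iBI_y\ne0$.

For $c=0$, levels cross only when the MW frequency equals an allowed frequency $\Delta\pm(\omega_+-\omega_-)/2$ or a forbidden frequency $\Delta\pm(\omega_++\omega_-)/2$. Suppose $\Delta$ lies in tile $j$, farther than $d$ from its edges. Both allowed lines then lie inside tile $j$, the ZQ line inside tile $j-1$, and the DQ line inside tile $j+1$. Since $c$ vanishes only at tile edges, every sweep is nondegenerate throughout.

*Action of the sweeps.* An adiabatic sweep preserves the energy ordering, so it exchanges the populations connected by the lines inside its tile. Let $I_z'$ be the nuclear spin component along its quantization axis in each electron manifold. Only three tiles act:

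- Tile $j-1$ performs Z: $S_z\leftrightarrow I_z'$.
- Tile $j$ performs R: $S_z\to-S_z$, with $I_z'$ unchanged.
- Tile $j+1$ performs D: $S_z\leftrightarrow-I_z'$.

The order in Eq. 3 produces the following histories, starting from $S_z$.

| $j$ mod 8 | Operations | Successive states |
|---|---|---|
| 0 | R D Z Z | $-S_z,\ I_z',\ S_z,\ I_z'$ |
| 1 | Z R | $I_z',\ I_z'$ |
| 2 | Z D D | $I_z',\ -S_z,\ I_z'$ |
| 3 | R D R | $-S_z,\ I_z',\ I_z'$ |
| 4 | D Z R Z | $-I_z',\ -S_z,\ S_z,\ I_z'$ |
| 5 | D R D Z | $-I_z',\ -I_z',\ S_z,\ I_z'$ |
| 6 | R Z D R D | $-S_z,\ -I_z',\ S_z,\ -S_z,\ I_z'$ |
| 7 | D Z R Z R | $-I_z',\ -S_z,\ S_z,\ I_z',\ I_z'$ |

Every history ends in $I_z'$, and $\mathrm{Tr}(I_zI_z')=p_0$.

*Uniformity in $W$.* Choose real instantaneous eigenvectors $|\mu\rangle$, and let $\partial$ denote differentiation with respect to $t/\tau$. One integration by parts in this basis bounds the error of a sweep by $O(1/\tau)$ times the $C^1$ norms of

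$$
\frac{\langle\mu|\partial\nu\rangle}{\varepsilon_\mu-\varepsilon_\nu},\qquad\mu\ne\nu.
$$

For a tile at large distance $m$ from $\Delta$, perturbation theory in $1/\delta$ gives

$$
|\mu\rangle=(1-2icS_y/\delta)|\mu_0\rangle+O(m^{-2}),
$$

where $|\mu_0\rangle$ is a static eigenvector and the same error bound holds for derivatives. There is no nuclear mixing of order $1/m$, because the shift $\pm c^2/\delta$ is common to both nuclear states.

Between electron manifolds, the numerator above is therefore $O(m^{-1})$ and the gap is of order $m$. Within a manifold, the numerator is $O(m^{-2})$ and the gap is of order one. Each distant sweep contributes $O(\tau^{-1}m^{-2})$, which is summable. The finitely many nearby sweeps contribute $O(1/\tau)$. This proves Eq. 4.

*Powder average.* For a point dipole, $A=T_d(3\cos^2\theta-1)$ and $B=3T_d\sin\theta\cos\theta$, with $T_d=0.8676/14.8$. We have

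$$
d\le\frac{|A|}2+\frac{B^2}{8(1-|A|/2)},\qquad p_0\ge1-\frac{B^2}{8(1-|A|/2)^2}>0.998.
$$

The powder mean of $|A|$ is $4T_d/(3\sqrt3)$, so the mean of $d$ is below 0.024. The mean of $p_0-4d$ thus exceeds 0.90. Dominated convergence, with constants independent of $W$, gives the same bound for a sufficiently large $\tau$.

*Lower bound.* The static propagator commutes with $S_z$, and $\mathrm{Tr}(I_zS_z)=0$. In the Hilbert–Schmidt norm, $\|I_z\|_2=1$, so

$$
|p|\le\|[\tilde U,S_z]\|_2\le\|\tilde U-1\|_2.
$$

Summing Eq. S1 over the four diagonal elements gives $\int p^2\,d\Delta\le2\pi\omega_1^2T$. The left side is at least $W\eta^2$, which completes Result 1.

### Coupling produced by the chirp train

*One chirp.* Measure time from the crossing by $z=\sqrt k\,(t-\Delta/k)$. Up to a constant phase, the interaction-frame amplitudes of the electron obey

$$
a'=-ig\,e^{-iz^2/2}b,\qquad b'=-ig\,e^{iz^2/2}a,\qquad g=\frac{s|u|}{2\sqrt k}.
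$$

The parameter $g$ is bounded because $x\le1/2$. For $|z|\ge1$, set $\hat a=a-ge^{-iz^2/2}b/z$ and $\hat b=b+ge^{iz^2/2}a/z$. Differentiation gives

$$
\hat a'=\frac{ig^2}{z}\hat a+O(g/z^2),\qquad \hat b'=-\frac{ig^2}{z}\hat b+O(g/z^2).
$$

Between two points on the same side of the crossing, with $|z_1|,|z_2|\ge z_0\ge1$, the propagator is therefore

$$
\mathrm{diag}(e^{i\theta},e^{-i\theta})+O(g/z_0),\qquad \theta=g^2\ln(z_2/z_1).\tag{S2}
$$

For $|\Delta|\le W/2+1$, both ends of the chirp satisfy $|z|\ge z_0$ with $z_0$ of order $W^{1/4}$. From now on, let $(a,b)$ be the first column of the rotating-frame propagator of one whole chirp. Applying Eq. S2 to the tails and using the Landau–Zener formula gives

$$
|b|=\sqrt{1-P_g}+O(g/z_0),\qquad a^2=P_g\,e^{-i(\pi\Delta+\chi)}+O(g/z_0),\qquad P_g=e^{-2\pi g^2}.\tag{S3}
$$

The phase $\chi$ can be taken constant over any unit interval of $\Delta$. Indeed, the diagonal elements for the segment $|z|\le z_0$ do not depend on $\Delta$, and the phases in Eq. S2 vary by only $O(g^2W^{-3/4})$. Since $\sqrt{1-P_g}$ is comparable to $g$, we have $b\ne0$ at every nonzero amplitude once $W$ is large.

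*One period.* The second chirp has first column $(a,ib)$. The propagator of the full period therefore has first column

$$
\big(a^2+i|b|^2,\ \ b(ia+a^*)\big).
$$

It is a rotation through an angle $\vartheta$ with

$$
\sin(\vartheta/2)=\Gamma=\sqrt{1-(\mathrm{Re}\,a^2)^2},
$$

and $\Gamma>0$ when $b\ne0$. The rotation axis is the initial value of a periodic Bloch trajectory $\mathbf m(t)$. Multiplying the two chirp propagators in both orders gives

$$
m_z(\mp\pi/2)=-\frac{\mathrm{Im}\,a^2\pm|b|^2}{\Gamma},\qquad |m_\perp(\mp\pi/2)|\le\frac{2|b|}{\Gamma}.\tag{S4}
$$

A propagator with off-diagonal element of size $\epsilon$ changes $m_z$ by at most $2\epsilon^2+2\epsilon|m_\perp|$. Between any time and the end of the chirp on the same side of the crossing, Eq. S2 gives $\epsilon=O(g/(1+|z|))$. Thus $m_z(t)$ is a square wave with jumps of size $2|b|^2/\Gamma$ at $t=\Delta/k$ and $t=\Delta/k+\pi$, up to an error $O\big(g^2/[\Gamma(1+|z|)]\big)$. Its component at the Larmor frequency is

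$$
f(\Delta)=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2} m_z\,e^{it}\,dt=\frac{2i}{\pi}\,e^{i\Delta/k}\,\frac{|b|^2}{\Gamma}\left[1+O\big(k^{-1/2}\ln k\big)\right].
$$

Since $\Gamma^2=(1-|a|^4)+(\mathrm{Im}\,a^2)^2$ and $\Gamma\ge|b|$, the errors in Eq. S3 change $\Gamma$ by a relative amount $O(1/z_0)$. Hence $\Gamma\simeq[1-P_g^2\cos^2(\pi\Delta+\chi)]^{1/2}$. At full amplitude, $\ln P_g=(W/W')\ln P$. The mean $\langle f\rangle$ over any unit interval of offsets therefore satisfies

$$
|\langle f\rangle|=\frac4{\pi^2}(1-P)K(P)\left[1+O(W^{-1/4})\right].\tag{S5}
$$

### Effective Hamiltonian of c-LOOP (Result 2)

Fix $W$ and a noninteger $\Delta$, and let $n\to\infty$. Let $U_e$ denote the propagator of the electron alone.

*The block $\mathsf C$.* In the frame of the drifting carrier, the Bloch vector obeys $\mathbf v_{j+1}=\mathcal R_j\mathbf v_j$ from one period to the next. We have $\Gamma>0$ throughout, since $b\ne0$ at nonzero amplitude and $\Gamma=|\sin\pi\Delta|$ at zero amplitude. The axes $\mathbf m_j$ therefore sample a smooth path in each stage.

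Suppose $\mathbf c_j\perp\mathbf m_j$ also samples a smooth path. Because $\Gamma>0$, we can write $\mathbf c_j=(\mathcal R_j^{\mathsf T}-1)\mathbf y_j$ with smooth $\mathbf y_j$. Summation by parts gives

$$
\sum_j\mathbf c_j\cdot\mathbf v_j=\sum_j\mathbf y_j\cdot(\mathbf v_{j+1}-\mathbf v_j)=O(1).\tag{S6}
$$

In one period, $\mathbf m_j\cdot\mathbf v_j$ changes by $(\mathbf m_{j+1}-\mathbf m_j)\cdot\mathbf v_{j+1}$. In a stage of $N\ge n^2$ periods, the difference of the axes is $1/N$ times a smooth vector perpendicular to $\mathbf m_{j+1}$, plus $O(N^{-2})$. By Eq. S6, $\mathbf m_j\cdot\mathbf v_j$ is conserved to $O(n^{-2})$ for every initial vector.

At zero amplitude, Eq. S4 gives $m_z=\mathrm{sgn}\sin\pi\Delta$. This sign reverses when the carrier moves by one unit. Hence $\mathsf C$ is a $\pi$ rotation about a transverse axis up to $O(n^{-2})$, and $\mathsf C^2=-1+O(n^{-2})$.

The integral of $v_z(t)e^{it}$ over period $j$ is a smoothly varying linear function of $\mathbf v_j$, and its value on $\mathbf m_j$ is $2\pi f$. Its perpendicular part sums to $O(1)$ by Eq. S6. The same argument applies without the factor $e^{it}$. The amplitude ramps contribute $O(n^2)$, so

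$$
\int_{\mathsf C}U_e^\dagger S_zU_e\,e^{it}dt=\pm2\pi n^3\langle f\rangle S_z+O(n^2),\qquad
\int_{\mathsf C}U_e^\dagger S_zU_e\,dt=\gamma S_z+O(n^2),
$$

with $\gamma=O(n^3)$. In the second block, $S_z$ is inverted, and the delay has reversed the sign of $e^{it}$. The first integrals therefore add, and the second integrals cancel.

*The element.* By the adiabatic theorem, a sweep of duration $\ell'$ in $\mathsf Y_0$ has propagator $R_z(\ell'\Omega)Y+O(1/\ell')$. Here $Y$ is a $\pi$ rotation about $y$, and $\Omega(\Delta,s)$ is the mean level splitting. For durations in the ratio 1:2:1 the $z$ rotations cancel, so $\mathsf Y_\phi=-R_z(2\phi)Y+O(n^{-2})$.

Conjugation by $Y$ reverses $S_x$ and $S_z$, so $Y\mathsf X'Y^\dagger=\mathsf X^{-1}$ exactly. The electron propagator of Eq. 11 is consequently $R_z(\pi/2)+O(n^{-2})$.

The operator $\mathsf X^\dagger S_z\mathsf X$ is tilted from $z$ by some angle $\beta$. The chirp $\mathsf X$ has $2\pi g^2=\zeta s^2$, and its ends lie at $|z|$ of order at least $W^{1/4}$ because $\omega_1^2\le W/2$. Equation S2 and the Landau–Zener formula give

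$$
\sin\beta=2\sqrt{e^{-\zeta s^2}\big(1-e^{-\zeta s^2}\big)}+O(W^{-1/4}).\tag{S7}
$$

*The transfer.* In the interaction frame of the uncoupled spins, the Hamiltonian is

$$
\tilde H=U_e^\dagger S_zU_e\left[AI_z+\frac B2\left(I^+e^{it}+I^-e^{-it}\right)\right].\tag{S8}
$$

Since $\tau_m=4\pi n^3+O(n^2)$, its integral over one element is

$$
\frac{B\tau_m}{2}|\langle f\rangle|\;\mathsf X^\dagger S_z\mathsf X\,\left(e^{i\varphi}I^++e^{-i\varphi}I^-\right)+O(\lambda n^2)
$$

for some phase $\varphi$. From one element to the next, both $S^+$ and $I^+$ acquire a factor $i$. Over four elements, the $S_zI^\pm$ and DQ terms cancel, leaving

$$
H_{\rm eff}=\frac{\kappa B}{4}\left(e^{i\varphi'}S^-I^++\text{h.c.}\right),\qquad\kappa=|\langle f\rangle|\sin\beta.
$$

Together with Eqs. S5 and S7, this proves Eq. 6.

There are three errors per cycle of four elements:

- $O(n^{-2})$ from the electron propagator;
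- $O(\lambda n^2)$ from the first-order integral;
- $O(\lambda^2\tau_m^2)$ from higher orders in the coupling.

Since $\lambda$ is of order $n^{-4}$, each is $O(n^{-2})$. A contact with bounded $\lambda T$ contains $O(n)$ cycles, so the total error is $O(1/n)$. This proves Eq. 5.

*Inhomogeneity compensation.* As $x\to0$, Eq. 6 becomes

$$
\kappa\simeq\frac{\Phi(\zeta s^2)}{\zeta}\,x\ln\frac1x,\qquad\Phi(z)=2z\sqrt{e^{-z}(1-e^{-z})}.
$$

For $\zeta=3.2$, the argument ranges from 1.352 to 3.528. The function $\ln\Phi$ is concave, and $\Phi>1.18$ at both endpoints. At $z=2.26$, $\Phi<1.383$ and $|(\ln\Phi)'|<0.001$. Hence $1.18<\Phi<1.39$ throughout.

Choose $T$ to give complete transfer at $\Phi=1.285$. The rate then deviates by less than 8.2%, and $p\ge\cos^2(0.082\,\pi/2)>0.98$ in the stated limit.

### Speed limit (Result 3)

*Spectrum of an electron trajectory.* Consider a window $[0,L]$ with energy $\mathcal E=\int|u|^2dt$. Let $r(t)$ be any unit electron spinor evolving in the interaction frame of $\Delta S_z$. Its initial value may depend measurably on $\Delta$. For $V\in SU(2)$ we have $V+V^\dagger=2\,\mathrm{Re}\,V_{11}$, so Eq. S1 gives

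$$
\int|r(t_2)-r(t_1)|^2\,d\Delta=\frac\pi2\int_{t_1}^{t_2}|u|^2dt.
$$

The right side is additive in the time interval. Increments over disjoint intervals are therefore orthogonal in the real inner product $\mathrm{Re}\int r_1^\dagger r_2\,d\Delta$. For real continuous $\psi$, it follows that

$$
\int\Big|\int\psi\,\dot r\,dt\Big|^2d\Delta\le\frac\pi2\int\psi^2|u|^2dt.
$$

This holds with equality for step functions and extends by Fatou's lemma. Taking $\psi=\cos\nu t$ and $\psi=\sin\nu t$ gives

$$
\sum_\pm\int\Big|\int\dot r\,e^{\mp i\nu t}dt\Big|^2d\Delta\le\pi\mathcal E.
$$

Define $\hat r(\nu)=\int_0^Lr\,e^{-i\nu t}dt$ and $J(\nu)=\overline{|\hat r(\nu)|^2}/(2\pi L)$. Integration by parts expresses $i\nu\hat r$ as the transform of $\dot r$ plus a boundary term of norm at most 2. Parseval's identity and Minkowski's inequality yield

$$
\int J\,d\nu=1,\qquad J(\nu)+J(-\nu)\le\frac{y}{2\nu^2},\qquad y=\left(\sqrt{\frac{\mathcal E}{WL}}+\sqrt{\frac8{\pi L}}\right)^2.\tag{S9}
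$$

*Overlap at the Larmor frequency.* Let $M=\int_0^LU_e^\dagger\,2S_z\,U_e\,e^{it}dt$. At each offset, choose the two unit spinors whose matrix element attains $\|M\|$, and let $r_1$ and $r_2$ be their trajectories. Then

$$
\|M\|\le\frac1{2\pi}\int|\hat r_1(\nu+1)|\,|\hat r_2(\nu)|\,d\nu.
$$

For $0<\nu_0\le1/2$, put $w_0(\nu)=\sqrt2\max(|\nu|,\nu_0)$ and define the even weight

$$
w(\nu)=\begin{cases}w_0(\nu),&|\nu|<1/2,\\ 1/w_0(|\nu|-1),&1/2\le|\nu|\le3/2,\\ 1,&|\nu|>3/2.\end{cases}
$$

It satisfies $w\ge\sqrt2\,\nu_0$ and $w(\nu)w(\nu+1)\ge1$. The arithmetic–geometric mean inequality and Eq. S9 give

$$
\frac{\overline{\|M\|}}{L}\le\frac12\int w\,(J_1+J_2)\,d\nu\le\sqrt2\,\nu_0+\frac y2\int_{\nu_0}^\infty\frac{w-\sqrt2\,\nu_0}{\nu^2}\,d\nu.
$$

Write $\Lambda=\ln(1/(2\nu_0))$. In the last integral, $w/\nu^2$ contributes $\sqrt2\Lambda$ below $1/2$ and $2/3$ above $3/2$. The subtracted constant contributes $-\sqrt2$. The middle range contributes

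$$
\sqrt2\int_0^{1/2}\frac{1+\nu^2}{(1-\nu^2)^2}\,\frac{d\nu}{\max(\nu,\nu_0)}\le\sqrt2\left(1+\Lambda+\frac13+\frac12\ln\frac43\right).
$$

Adding these terms gives

$$
\overline{\|M\|}\le\sqrt2\,L\left[\nu_0+y\,(\Lambda+0.475)\right].\tag{S10}
$$

Divide the contact into $T/L$ windows. Since $y$ is increasing and concave in $\mathcal E$, its mean over the windows is at most $x_L$. Choosing $\nu_0=x_L$ and using $e^{1.475}/2<2.2$, we obtain

$$
\sum_{\rm windows}\overline{\|M\|}\le T\,F(x_L).\tag{S11}
$$

*From overlap to polarization.* Let $\Pi_\uparrow$ and $\Pi_\downarrow$ project onto the eigenspaces of $I_z$, and put

$$
\Theta(U)=\arcsin\|\Pi_\uparrow U\Pi_\downarrow\|=\arcsin\|\Pi_\downarrow U\Pi_\uparrow\|.
$$

This is the largest angle by which $U$ turns a vector out of one nuclear subspace. By the triangle inequality for angles, it is subadditive under products. With $\alpha$ denoting the upper electron state, Eq. 2 reads

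$$
p=\|\Pi_\uparrow U|\alpha{\downarrow}\rangle\|^2-\|\Pi_\downarrow U|\alpha{\uparrow}\rangle\|^2,
$$

so $|p|\le\sin^2\Theta$.

The uncoupled evolution does not change $\Theta$, so we may use Eq. S8 in each window. Put $\epsilon=L\|\tilde H\|=L\sqrt{A^2+B^2}/4$. The norm $\xi$ of the nuclear-flip block is at most $\min(1,\epsilon)$, and the Dyson expansion gives $\xi\le|B|\,\|M\|/4+\epsilon^2/2$. Since $\arcsin\xi\le\xi+\xi^2$ on $[0,1]$, each window has

$$
\Theta\le\frac{|B|}4\|M\|+2\epsilon^2.
$$

Summing over the windows and applying Eq. S11 proves Eq. 8.

*Optimal contact time.* Let $\Theta_\eta=\arcsin\sqrt\eta$. For $\eta\ge0.85$ we have $\tan\Theta_\eta\ge2\Theta_\eta$, so the tangent to $\sin^2\Theta$ at $\Theta_\eta$ is nonnegative at $\Theta=0$. Because $\sin^2\Theta$ is convex on $[0,\pi/4]$ and concave on $[\pi/4,\pi/2]$, this tangent lies above it on the whole interval. Thus $\bar p\ge\eta$ forces the left side of Eq. 8 to be at least $\Theta_\eta$.

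Since $\|\tilde H\|=O(\lambda)$, the contact time is at least of order $1/\lambda$, and we may take $L$ of order $\lambda^{-1/2}$. As the couplings vanish at fixed $A/B$, Eq. 8 gives

$$
\liminf|B|T_\eta\ge\frac{4\Theta_\eta}{F(x)}\qquad(x<1/2).
$$

Letting $W\to\infty$ gives the left inequality in Eq. 9.

For the right inequality, use c-LOOP with $\zeta=\ln2$. Equation 5 holds at all but finitely many offsets, so dominated convergence applies to the band average. By Eq. 7, a contact time exceeding $4\Theta_\eta/[\,|B|\,x\ln(1/x)]$ by any small fixed fraction gives $\bar p>\eta$ in the stated limit. This completes the proof of Eq. 9.
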